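\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{tabularx}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\mathsf{T}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The LR algorithm with Wilkinson's shift \\ converges almost everywhere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Wilkinson proved that the QR algorithm with his shift converges for every real symmetric tridiagonal matrix. For the LR algorithm with the same shift, applied to nonsymmetric matrices, the available convergence results are local or conditional.

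We prove that this algorithm never breaks down and converges for almost every complex Hessenberg matrix, and for almost every complex tridiagonal matrix. The same holds for the complex orthogonal QR algorithm on complex symmetric tridiagonal matrices. The LR iteration is encoded by a map of a complex torus which multiplies volume by four, and for which every generic point has four candidate preimages. The main step is an inequality on the critical points of cubic rational maps, which shows that Wilkinson's rule always rejects one of the candidates.
\end{abstract}

\tableofcontents

%*****************************************************************

\section{Introduction}\label{SecIntro}

For $n\geqslant 3$, let $\cH_n$ be the space of complex upper Hessenberg matrices of size $n$, namely matrices $A=(a_{ij})$ with $a_{ij}=0$ for $i>j+1$. Let $\cT_n\subset\cH_n$ be the subspace of tridiagonal matrices, and $\cS_n\subset\cT_n$ the subspace of complex symmetric ones. \textbf{Wilkinson's shift} $\sigma(A)$ is the eigenvalue of the trailing $2\times 2$ block of $A$ which is nearer to $a_{nn}$. One step of the \textbf{LR algorithm} with this shift is
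$$A-\sigma I=LR,\qquad A'=RL+\sigma I,\qquad\sigma=\sigma(A),$$
where $L$ is unit lower triangular and $R$ is upper triangular. It preserves $\cH_n$ and $\cT_n$. On $\cS_n$ one uses instead the \textbf{complex orthogonal QR algorithm}
$$A-\sigma I=QR,\qquad A'=RQ+\sigma I,\qquad Q^{\tr}Q=I,$$
where the transpose involves no conjugation (see \cite{CW}). A step is called \textbf{regular} if the two eigenvalues of the trailing block are at different distances from $a_{nn}$ and the factorization exists with $R$ invertible.

The LR algorithm is due to Rutishauser \cite{Rut}. Without shifts, it converges when the eigenvalues have distinct moduli and certain minors do not vanish (see also \cite{Wil65}). Shifts make it much faster, but they turn it into a nonlinear dynamical system. Wilkinson \cite{Wil68} proved global convergence of the QR algorithm with his shift for real symmetric tridiagonal matrices, and a simpler proof was given in \cite{HP}. Both proofs rely on a monotone quantity which comes from the Euclidean norm.

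This tool is not available for the LR algorithm on nonsymmetric matrices. Watkins and Elsner \cite{WE} developed a convergence theory which covers shifted LR, but it assumes that the shifts separate the spectrum and that the transformations remain well conditioned. There are also reasons to expect failure on open sets. Batterson and Smillie \cite{BS} found open sets of real matrices and starting vectors for which Rayleigh quotient iteration does not converge. McMullen \cite{McM} showed that no rational iteration in one variable finds the roots of almost all polynomials of a degree $\geqslant 4$. For the unitary QR algorithm, Banks, Garza-Vargas and Srivastava \cite{BGS} obtained global convergence with a new shifting strategy, whose degree grows with the condition number of the eigenvectors.

To our knowledge, it has remained open whether the LR algorithm with Wilkinson's shift converges for almost every matrix. We show that it does over the complex numbers. Write $A_k=(a^{(k)}_{ij})$ for the $k$-th iterate of $A$.

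\begin{thm}\label{ThmMain}
Let $\cC$ be $\cH_n$ or $\cT_n$ with the LR algorithm, or $\cS_n$ with the complex orthogonal QR algorithm, in each case with Wilkinson's shift. Then Lebesgue almost every $A\in\cC$ has the following properties.

\medskip\noindent
\begin{tabularx}{\textwidth}{rX}
\emph{(regularity)} & Every step is regular. \\[2pt]
\emph{(convergence)} & There are an eigenvalue $\lambda_*$ of $A$ and constants $C,c>0$ such that $|a^{(k)}_{nn}-\lambda_*|+|a^{(k)}_{n,n-1}|\leqslant C\exp(-c(3/2)^k)$ for all $k$. The eigenvalues of the leading block of size $n-1$ of $A_k$ tend to the other eigenvalues of $A$. \\[2pt]
\emph{(deflation)} & If $n\geqslant 4$, then for every $k$ the leading block of size $n-1$ of $A_k$ has these three properties in its turn.
\end{tabularx}
\end{thm}

In particular, for almost every matrix and every positive tolerance, the complete algorithm terminates. Here the last row and column are removed as soon as $|a_{n,n-1}|$ falls below the tolerance, and the final $2\times 2$ block is solved directly. Theorem~\ref{ThmEscape} below also gives a bound on the number of steps.

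The proof attaches a complex weight to each eigenvalue. One step of the algorithm acts on the weights by a map $F$ of the torus $(\C^*)^n/\C^*$. For the LR algorithm, $F$ multiplies Haar measure locally by exactly $4$, and the preimages of a point are found among the roots of a polynomial of degree $4$. These two numbers balance, so counting alone gives no conclusion. The four roots are the critical points of a cubic rational map, and we prove that they never all obey Wilkinson's rule. Hence taking preimages shrinks volume by a factor $3/4$. On the other hand, orbits which do not converge stay in regions of polynomially growing volume, so they form a null set.

The scope of the result is limited in three ways. It concerns exact arithmetic, without the row interchanges used in \cite{MW}, and we do not bound the other entries of $A_k$. It says nothing about real matrices, which form a null set in $\cC$. It also says nothing about the unitary QR algorithm.

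\textit{Organization of the paper.} Section~\ref{SecEncoding} introduces the weights and the map $F$, and states two results about this map, Theorems~\ref{ThmVolume} and~\ref{ThmEscape}.

Section~\ref{SecVolume} computes the Jacobian of $F$ and counts its preimages, which proves Theorem~\ref{ThmVolume}. Section~\ref{SecOrbits} studies the orbits of $F$ and proves Theorem~\ref{ThmEscape}.

In Section~\ref{SecMatrices} we return to matrices and deduce Theorem~\ref{ThmMain}. The inequality for cubic rational maps, which is independent of the rest, is proved in Section~\ref{SecAppendix}.

%*****************************************************************

\section{Encoding by weighted spectra}\label{SecEncoding}

Vectors of $\C^n$ are multiplied coordinatewise, and a scalar is identified with the corresponding constant vector. For $u,\psi\in\C^n$ we write $\av{\psi}_u=\sum_iu_i\psi_i$.

Let $\lambda\in\C^n$ have pairwise distinct coordinates and let $\varphi\in\C^n$. Put
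\begin{equation}\label{EqGamma}
\Gamma(u)=\av{1}_u\av{\varphi\lambda}_u-\av{\lambda}_u\av{\varphi}_u=\sum_{i<j}u_iu_j(\varphi_i-\varphi_j)(\lambda_i-\lambda_j).
\end{equation}
Thus $\Gamma(u)=0$ if and only if some nonzero polynomial $q$ of degree at most $1$ satisfies $\av{q(\lambda)}_u=\av{\varphi q(\lambda)}_u=0$. When $\Gamma(u)\neq0$, there is a unique monic quadratic polynomial $\chi_u$ such that
\begin{equation}\label{EqChi}
\av{\chi_u(\lambda)}_u=\av{\varphi\,\chi_u(\lambda)}_u=0.
\end{equation}
When $\av{1}_u\neq0$, we also put
$$\rho(u)=\frac{\av{\lambda}_u}{\av{1}_u}\qquad\text{and}\qquad V(u)=\frac{\av{\lambda^2}_u}{\av{1}_u}-\rho(u)^2.$$
If $\sigma,\tau$ are the roots of $\chi_u$, the first equation in (\ref{EqChi}) reads
\begin{equation}\label{EqProduct}
(\rho(u)-\sigma)(\rho(u)-\tau)=-V(u).
\end{equation}

\subsection{The weights of a matrix}

Let $A\in\cH_n$ have simple eigenvalues $\lambda_1,\dots,\lambda_n$, with spectral projections $\Pi_1,\dots,\Pi_n$. The \textbf{weights} of $A$ are the numbers $u_i=(\Pi_i)_{nn}$. We say that $A$ is \textbf{fully weighted} if its eigenvalues are simple and no weight vanishes, and we then put $\varphi_i=(\Pi_i)_{n,n-1}/u_i$.

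For Jacobi matrices these are the classical spectral coordinates of the Toda lattice and of the QR algorithm (see \cite{Mos}, \cite{Sym}, \cite{DNT}). The next two lemmas are standard computations of that kind, and the second one is the usual link with inverse iteration (see \cite{WE}).

\begin{lem}\label{LemDictionary}
Let $A\in\cH_n$ be fully weighted.
\begin{description}
\item[(i)] We have $\av{1}_u=1$, $\rho(u)=a_{nn}$, $\Gamma(u)=a_{n,n-1}$ and $V(u)=a_{n,n-1}a_{n-1,n}$.
\item[(ii)] If $a_{n,n-1}\neq0$, then $\chi_u$ is the characteristic polynomial of the trailing $2\times2$ block.
\item[(iii)] The leading block of size $n-1$ has characteristic polynomial $\sum_iu_i\prod_{j\neq i}(z-\lambda_j)$.
\item[(iv)] If $A$ is tridiagonal, then $a_{n-1,n}\neq0$ and $\varphi=(\lambda-a_{nn})/a_{n-1,n}$.
\end{description}
\end{lem}

\begin{proof}
For every polynomial $q$ we have $q(A)_{nn}=\av{q(\lambda)}_u$ and $q(A)_{n,n-1}=\av{\varphi q(\lambda)}_u$. Taking $q=1,z,z^2$ gives \textbf{(i)}.

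Let $M$ be the trailing block. The last row of $A$ is supported in the last two columns. Hence, if $q$ has degree at most $2$, the last row of $q(M)$ is $(q(A)_{n,n-1},q(A)_{nn})$. The Cayley--Hamilton theorem gives \textbf{(ii)}.

Point \textbf{(iii)} is Cramer's rule for $((zI-A)^{-1})_{nn}=\sum_iu_i/(z-\lambda_i)$. Finally, for tridiagonal $A$, the $(n,n)$ entry of $\Pi_iA=\lambda_i\Pi_i$ gives $\varphi_ia_{n-1,n}=\lambda_i-a_{nn}$ for all $i$, whence \textbf{(iv)}.
\end{proof}

\begin{lem}\label{LemAction}
Let $A\in\cH_n$ be fully weighted and let $g$ be a polynomial such that $g(A)$ is invertible.
\begin{description}
\item[(i)] Suppose that $g(A)=LR$ and put $A^g=L^{-1}AL$. Then $A^g\in\cH_n$, and $A^g\in\cT_n$ if $A\in\cT_n$. The weights of $A^g$ are proportional to $u/g(\lambda)$, and its vector $\varphi$ differs from that of $A$ by a constant.
\item[(ii)] Suppose that $A\in\cS_n$ and $g(A)=QR$ with $Q^{\tr}Q=I$, and put $A^g=Q^{\tr}AQ$. Then $A^g\in\cS_n$, and its weights are proportional to $u/g(\lambda)^2$.
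\end{description}
\end{lem}

\begin{proof}
Since $g(A)$ commutes with $A$, in both cases $A^g=RAR^{-1}$, which is upper Hessenberg. If $A$ is tridiagonal then $L^{-1}AL$ is also lower Hessenberg. If $A$ is symmetric then so is $Q^{\tr}AQ$.

In case \textbf{(i)}, the projections of $A^g$ are $L^{-1}\Pi_iL$. We have $e_n^{\tr}L^{-1}=r_{nn}e_n^{\tr}g(A)^{-1}$, $Le_n=e_n$ and $Le_{n-1}=e_{n-1}+l_{n,n-1}e_n$. So the new weights are $r_{nn}u/g(\lambda)$ and the new vector is $\varphi+l_{n,n-1}$.

In case \textbf{(ii)}, we have $Q=(Q^{-1})^{\tr}=g(A)^{-1}R^{\tr}$, hence $Qe_n=r_{nn}g(A)^{-1}e_n$. So the new weights are $r_{nn}^2u/g(\lambda)^2$.
\end{proof}

A step of either algorithm is the case $g(z)=z-\sigma(A)$.

\subsection{The weight map}

From now on and until the end of Section~\ref{SecOrbits}, we fix $\lambda$ with pairwise distinct coordinates, a nonconstant vector $\varphi$, and $r\in\{1,2\}$. Let $\T=(\C^*)^n/\C^*$. We equip it with the Haar measure $m$ given by Lebesgue measure in the coordinates $\log(u_j/u_n)$, $j<n$.

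\begin{defn}\label{DefMap}
Let $\Omega\subset\T$ be the open set of points $u$ such that
\begin{itemize}
\item $\av{1}_u\neq0$ and $\Gamma(u)\neq0$;
\item the roots of $\chi_u$ are at different distances from $\rho(u)$;
\item the nearer root, denoted by $\sigma(u)$, is none of the $\lambda_i$.
\end{itemize}
The \textbf{weight map} is the holomorphic map
$$F:\Omega\to\T,\qquad F(u)=\frac{u}{(\lambda-\sigma(u))^r}.$$
\end{defn}

The map $F$ does not change if $\varphi$ is replaced by $a\varphi+b$ with $a\neq0$. By Lemmas~\ref{LemDictionary} and~\ref{LemAction}, it therefore describes all the steps of one run of the algorithm, with $r=1$ for LR and $r=2$ for complex orthogonal QR.

\begin{thm}\label{ThmVolume}
Let $\theta=3/4$ if $r=1$, and $\theta=2/3$ if $r=2$. Then every measurable set $E\subset\T$ satisfies
$$m(F^{-1}(E))\leqslant\theta\,m(E).$$
\end{thm}

To state the consequence for orbits, put
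$$D=\max_{i,j}|\lambda_i-\lambda_j|,\qquad\delta=\min_{i\neq j}|\lambda_i-\lambda_j|,\qquad\kappa=D/\delta,\qquad\eta=(16\kappa)^{-2}.$$
Let $\varepsilon_i(u)=\sum_{j\neq i}|u_j/u_i|$ and $B_i=\{u\in\T:\varepsilon_i(u)<\eta\}$. The union $B$ of the sets $B_i$ is called the \textbf{trap}. Finally, the \textbf{spread} of $u$ is $s(u)=\log\max_{i,j}|u_i/u_j|$, and $K_b=\{u\in\T:s(u)\leqslant b\}$.

\begin{thm}\label{ThmEscape}
Let $C_0=\log(2304\,n\kappa^4)$. For $b>0$ and $k\geqslant0$, let $E_k(b)$ be the set of points $u\in K_b$ such that $F^k(u)$ is defined and lies outside the trap. Then
$$\frac{m(E_k(b))}{m(K_b)}\leqslant\theta^k\left(1+\frac{kC_0}{b}\right)^{n-1}.$$
In particular, the points whose orbit is defined for all times and avoids the trap form a null set. If the coordinates of $\varphi$ are pairwise distinct, then almost every orbit is defined for all times and enters the trap.
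\end{thm}

These statements call for a few comments.
\begin{enumerate}
\item They hold for every simple spectrum, not only for almost every one. In the tridiagonal case the condition on $\varphi$ is automatic by Lemma~\ref{LemDictionary}.
\item For $b\geqslant1$, the proportion in Theorem~\ref{ThmEscape} is at most $p$ after
$$O\big(n\log n+n\log\log(3\kappa)+\log(1/p)\big)$$
steps, with an absolute implied constant. Inside the trap, the convergence has order at least $3/2$ (Lemma~\ref{LemTrap}).
\item For $r=2$, the proof of Theorem~\ref{ThmVolume} does not use which root of $\chi_u$ is selected. For $r=1$, the same argument would only give $\theta=1$, and Wilkinson's rule is used in an essential way.
\end{enumerate}

%*****************************************************************

\section{Volume}\label{SecVolume}

This section proves Theorem~\ref{ThmVolume}, by comparing the Jacobian of $F$ with its number of preimages.

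\subsection{The Jacobian}

\begin{lem}\label{LemJacobian}
In logarithmic coordinates, the complex Jacobian determinant of $F$ is equal to $r+1$ at every point of $\Omega$.
\end{lem}

\begin{proof}
Put $w=\log u$. Let $\ell$ be the differential of $\sigma$ with respect to $w$, and let $\xi=1/(\lambda-\sigma)\in\C^n$. The differential of $w\mapsto w-r\log(\lambda-\sigma)$ is $v\mapsto v+r\,\ell(v)\,\xi$. It fixes the constant vectors, since $\sigma$ is invariant under scaling of $u$. So its determinant on the quotient by the constant vectors is $1+r\,\ell(\xi)$.

Write $\chi_u(z)=(z-\sigma)(z-\tau)$, and differentiate (\ref{EqChi}) along a path with $\dot u=\xi u$. Since $\xi\chi_u(\lambda)=\lambda-\tau$, we get
$$\av{q(\lambda)}_u=\av{\varphi q(\lambda)}_u=0\quad\text{where}\quad q(z)=(1-\dot\sigma)(z-\tau)-\dot\tau(z-\sigma).$$
As $\Gamma(u)\neq0$, the polynomial $q$ vanishes identically. As $\sigma\neq\tau$, this gives $\ell(\xi)=\dot\sigma=1$.
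\end{proof}

\subsection{Candidate preimages}

\begin{lem}\label{LemCandidates}
Let $v\in\T$ satisfy $\Gamma(v)\neq0$. Every preimage of $v$ under $F$ is of the form $u=(\lambda-\sigma)^rv$, where $\sigma=\sigma(u)$ is a root of the polynomial
$$W(x)=\Gamma\big((\lambda-x)^{r+1}v\big),$$
which has degree $2r+2$.
\end{lem}

\begin{proof}
Let $\tau$ be the other root of $\chi_u$ and put $v'=(\lambda-\sigma)^{r+1}v$. The equations (\ref{EqChi}) read $\av{\lambda-\tau}_{v'}=\av{\varphi(\lambda-\tau)}_{v'}=0$, so $\Gamma(v')=0$. By (\ref{EqGamma}), $W$ has degree at most $2r+2$ and the coefficient of $x^{2r+2}$ is $\Gamma(v)$.
\end{proof}

\subsection{Wilkinson's rule rejects a candidate}

\begin{lem}\label{LemThree}
If $r=1$, then almost every $v\in\T$ has at most three preimages under $F$.
\end{lem}

\begin{proof}
Consider the polynomials
$$P(x)=\av{(\lambda-x)^3}_v\qquad\text{and}\qquad N(x)=\av{\varphi(\lambda-x)^3}_v.$$
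We may assume that $\av{1}_v\neq0$, that $\Gamma(v)\neq0$, and that the cubic $P$ has simple roots. Indeed, each condition is the nonvanishing of a nonzero polynomial in $v$. For $\Gamma$ this holds because $\varphi$ is nonconstant, and for the discriminant of $P$ it is seen at $v=(1,1,0,\dots,0)$.

By (\ref{EqGamma}), $\Gamma$ is unchanged when $\lambda$ is replaced by $\lambda-x$. Hence the polynomial of Lemma~\ref{LemCandidates} is
$$W=\tfrac13\,(PN'-P'N).$$

Let $u=(\lambda-\sigma)v$ be a preimage of $v$. Let $\tau$ be the other root of $\chi_u$, and let $\rho=\rho(u)$. Put $m_j=\av{(\lambda-\sigma)^j}_v$, so that
$$P(\sigma)=m_3,\qquad P'(\sigma)=-3m_2,\qquad P''(\sigma)=6m_1.$$
We have $m_1=\av{1}_u\neq0$. The definition of $\rho$ and the first equation in (\ref{EqChi}) give
$$m_2=(\rho-\sigma)\,m_1\qquad\text{and}\qquad m_3=(\tau-\sigma)\,m_2.$$
If $m_2$ vanished then so would $m_3$, and $\sigma$ would be a multiple root of $P$. So $m_2\neq0$, and $m_3\neq0$ because $\tau\neq\sigma$.

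Now let $S(x)=x-3P(x)/P'(x)$. Then
$$S'(\sigma)=\frac{3PP''-2P'^2}{P'^2}(\sigma)=2\,\frac{m_1m_3-m_2^2}{m_2^2}=2\,\frac{\tau-\rho}{\rho-\sigma}.$$
Thus Wilkinson's rule $|\sigma-\rho|<|\tau-\rho|$ is exactly the inequality $|S'(\sigma)|>2$.

Distinct preimages have distinct shifts. Four preimages would therefore give four distinct zeros of $PN'-P'N$ at which $PP'\neq0$ and $|S'|>2$. This is excluded by Lemma~\ref{LemCubic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmVolume}]
By Lemma~\ref{LemJacobian}, the real Jacobian of $F$ with respect to $m$ is $(r+1)^2$. The change of variables formula gives
$$(r+1)^2\,m(F^{-1}(E))=\int_E\#F^{-1}(v)\,dm(v).$$
Almost everywhere, the integrand is at most $3$ if $r=1$ by Lemma~\ref{LemThree}, and at most $6$ if $r=2$ by Lemma~\ref{LemCandidates}.
\end{proof}

%*****************************************************************

\section{Properties of orbits}\label{SecOrbits}

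We first study orbits inside the trap, then orbits outside it, and we conclude the proof of Theorem~\ref{ThmEscape}.

\subsection{Inside the trap}

The following estimate rests on the inequality $|\sigma-\rho|^2\leqslant|V|$, which goes back to \cite{Wil68}.

\begin{lem}\label{LemTrap}
If $u\in B_i\cap\Omega$, then $F(u)\in B_i$ and $\varepsilon_i(F(u))\leqslant6\kappa\,\varepsilon_i(u)^{3/2}$.
\end{lem}

\begin{proof}
Normalize $u_i=1$ and write $\varepsilon=\varepsilon_i(u)$. Then $|\av{1}_u|\geqslant1/2$, so $|\rho-\lambda_i|\leqslant2D\varepsilon$ and
$$|V|=\left|\frac{\av{(\lambda-\lambda_i)^2}_u}{\av{1}_u}-(\rho-\lambda_i)^2\right|\leqslant2D^2\varepsilon+4D^2\varepsilon^2\leqslant4D^2\varepsilon.$$
By (\ref{EqProduct}) and Wilkinson's rule, $|\sigma-\rho|^2\leqslant|V|$. Hence $|\sigma-\lambda_i|\leqslant4D\sqrt\varepsilon<\delta/4$. For $j\neq i$ we get $|\sigma-\lambda_j|\geqslant3\delta/4$, and so
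$$\left|\frac{\lambda_i-\sigma}{\lambda_j-\sigma}\right|\leqslant\frac{16}{3}\kappa\sqrt\varepsilon<\frac13.$$
The map $F$ multiplies $|u_j/u_i|$ by the $r$-th power of the left-hand side.
\end{proof}

Equivalently, the quantity $36\kappa^2\varepsilon_i$, which is less than $1/7$ on $B_i$, is at least raised to the power $3/2$ at each step.

\subsection{Outside the trap}

A shift may come arbitrarily close to an eigenvalue. The next lemma shows that this cannot increase the spread much, unless the orbit enters the trap.

\begin{lem}\label{LemSpread}
If $u\in\Omega$ and $F(u)\notin B$, then $s(F(u))\leqslant s(u)+C_0$.
\end{lem}

\begin{proof}
Put $v=F(u)$, and let $\lambda_i$ be an eigenvalue nearest to $\sigma=\sigma(u)$. For $j\neq i$ we have $|\lambda_j-\sigma|\geqslant\delta/2$. Hence, for every $l$,
$$\frac{|\lambda_l-\sigma|}{|\lambda_j-\sigma|}\leqslant1+2\kappa\leqslant3\kappa,\qquad\text{so}\qquad\left|\frac{v_j}{v_l}\right|\leqslant9\kappa^2e^{s(u)}.$$
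Since $v\notin B_i$, we also have $|v_i|\leqslant(n/\eta)\max_{j\neq i}|v_j|$. So every ratio of two coordinates of $v$ has modulus at most $(n/\eta)\,9\kappa^2e^{s(u)}=2304\,n\kappa^4e^{s(u)}$.
\end{proof}

\begin{lem}\label{LemDomain}
If the coordinates of $\varphi$ are pairwise distinct, then $\T\setminus\Omega$ is a null set.
\end{lem}

\begin{proof}
If $\lambda_i$ is a root of $\chi_u$, then $\Gamma((\lambda-\lambda_i)u)=0$. By (\ref{EqGamma}), and since $n\geqslant3$, this expression is a nonzero polynomial in $u$. So are $\av{1}_u$ and $\Gamma(u)$.

If the roots $\sigma,\tau$ of $\chi_u$ are at the same distance from $\rho$, then either $V(u)=0$ or
$$J(u)=\frac{(\sigma+\tau-2\rho)^2}{(\sigma-\rho)(\tau-\rho)}\in[0,4].$$
Both $V$ and $J$ are rational functions of $u$. At $u=(1,t,0,\dots,0)$ with $t\neq0,-1$, the roots are $\lambda_1,\lambda_2$, so that $V\neq0$ and $J=2-t-1/t$. Thus $V$ is not identically zero and $J$ is not constant, and ties occur on a null set.
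\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmEscape}]
Let $u\in E_k(b)$. By Lemma~\ref{LemTrap}, none of the points $u,F(u),\dots,F^k(u)$ is in the trap. By Lemma~\ref{LemSpread}, $F^k(u)\in K_{b+kC_0}$. Theorem~\ref{ThmVolume} then gives
$$m(E_k(b))\leqslant\theta^k\,m(K_{b+kC_0}).$$
In logarithmic coordinates, $K_b$ is the product of a compact torus with the dilation by $b$ of a fixed polytope of $\mathbb{R}^{n-1}$. So $m(K_b)$ is proportional to $b^{n-1}$, which proves the inequality.

Its right-hand side tends to $0$ as $k\to\infty$, and $\T$ is the union of the sets $K_b$ for $b=1,2,\dots$. This proves the second assertion. For the last one, the points whose orbit leaves $\Omega$ form the set $\bigcup_kF^{-k}(\T\setminus\Omega)$, which is null by Lemma~\ref{LemDomain} and Theorem~\ref{ThmVolume}.
\end{proof}

%*****************************************************************

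\section{Return to matrices}\label{SecMatrices}

Let $\cC$ be one of the three spaces of Theorem~\ref{ThmMain}, with the corresponding value of $r$. Let $\cC^\circ$ be the open set of fully weighted matrices in $\cC$ such that $a_{n,n-1}\neq0$ and the first step is regular. Denote this step by $\Psi:\cC^\circ\to\cC$. For $A\in\cC^\circ$, Lemmas~\ref{LemDictionary} and~\ref{LemAction} show that $\varphi$ is nonconstant, that the weights $u$ of $A$ lie in $\Omega$, and that the weights of $\Psi(A)$ are $F(u)$.

In the case of $\cS_n$, the matrix $\Psi(A)$ is only defined up to conjugation by a diagonal matrix of signs. This affects neither the set $\cC^\circ$, nor the weights, nor the conclusions of Theorem~\ref{ThmMain}, and we work locally with any holomorphic branch of $\Psi$.

\subsection{Absence of breakdown}

\begin{lem}\label{LemGeneric}
The set $\cC\setminus\cC^\circ$ is null.
\end{lem}

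\begin{proof}
By Lemma~\ref{LemDictionary}, being fully weighted with $a_{n,n-1}\neq0$ amounts to the nonvanishing of a discriminant, of a resultant and of one entry. These conditions hold for real symmetric tridiagonal matrices with nonzero off-diagonal entries, so they hold almost everywhere in $\cC$.

A tie between the eigenvalues of the trailing block implies the nontrivial real polynomial equation
$$\im\Big(\overline{(a_{n-1,n-1}-a_{nn})}^{\,2}\,a_{n,n-1}a_{n-1,n}\Big)=0.$$

The factorization exists with $R$ invertible as soon as all leading principal minors of $(A-\sigma I)^r$ are nonzero. Take the product of these minors over both eigenvalues $\sigma$ of the trailing block. It is a polynomial in $A$, and it does not vanish at
$$A=3I_{n-3}\oplus\begin{pmatrix}3&1&0\\1&0&1\\0&1&0\end{pmatrix}.$$
Indeed, here $\sigma=\pm1$ is not an eigenvalue of any leading block of $A$, including $A$ itself. In particular $(A-\sigma I)^2$ is positive definite.
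\end{proof}

\begin{lem}\label{LemLocal}
The map $\Psi$ is locally biholomorphic.
\end{lem}

\begin{proof}
A holomorphic injection between open sets of the same dimension is biholomorphic onto its image, so it suffices to prove local injectivity. Let $A_1,A_2$ be close to $A\in\cC^\circ$ and have the same image. They have the same eigenvalues. Their vectors $\varphi$ agree up to an affine change, so they define the same map $F$, and their weights have the same image under $F$. By Lemma~\ref{LemJacobian} and the inverse function theorem with parameters $(\lambda,\varphi)$, their weights agree. Hence they have the same shift $\sigma$.

For the LR algorithm we obtain $R_1L_1=R_2L_2$. Then $R_2^{-1}R_1$ is upper triangular and unit lower triangular, so it is the identity. For the QR algorithm we obtain $R_1Q_1=R_2Q_2$. Then $R_2^{-1}R_1$ is upper triangular, orthogonal and close to the identity, so again it is the identity. In both cases $A_1=A_2$.
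\end{proof}

It follows that preimages of null sets under $\Psi$ are null. Hence the set $\cC^\infty$ of matrices all of whose iterates lie in $\cC^\circ$ has full measure. This is the regularity assertion of Theorem~\ref{ThmMain}.

\subsection{Convergence and deflation}

\begin{lem}\label{LemFubini}
The set $\cN$ of matrices in $\cC^\infty$ whose weights never enter the trap is null.
\end{lem}

\begin{proof}
The set $\cN$ is Borel. If it has positive measure, there is $A_0\in\cC^\circ$ all of whose neighbourhoods meet $\cN$ in a set of positive measure. Choose a small ball $X\subset\cC^\circ$ around $A_0$, and then a small ball $G$ around the constant $1$ in the space of polynomials of degree less than $n$.

For $(A,g)\in X\times G$, the matrix $g(A)$ is close to the identity. It has a factorization as in Lemma~\ref{LemAction} whose factors are close to the identity and depend holomorphically on $(A,g)$. For each $g\in G$, the map $A\mapsto A^g$ is then a biholomorphism close to the identity, whose image contains a neighbourhood of $A_0$. So $\{A\in X:A^g\in\cN\}$ has positive measure for each $g\in G$.

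Now fix $A\in X$, with weights $u$. All the matrices $A^g$ define the same map $F$ and the same trap, and the weights of $A^g$ are $u/g(\lambda)^r$. By Lagrange interpolation, $g\mapsto u/g(\lambda)^r$ is a submersion from $G$ to $\T$. By Theorem~\ref{ThmEscape}, the set $\{g\in G:A^g\in\cN\}$ is null. This contradicts Fubini's theorem.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{ThmMain}]
Let $A\in\cC^\infty\setminus\cN$. Let $u^{(k)}$ be the weights of $A_k$, whose sum is $1$. They eventually lie in some $B_i$. By Lemma~\ref{LemTrap}, the numbers $\epsilon_k=\varepsilon_i(u^{(k)})$ satisfy $\epsilon_k\leqslant C\exp(-c(3/2)^k)$ for some $C,c>0$, and $u^{(k)}=e_i+O(\epsilon_k)$.

We now apply Lemma~\ref{LemDictionary}. It gives $a^{(k)}_{nn}=\lambda_i+O(\epsilon_k)$, and shows that the characteristic polynomial of the leading block tends to $\prod_{j\neq i}(z-\lambda_j)$. For the LR algorithm, $\varphi$ only changes by constants along the orbit, so (\ref{EqGamma}) gives $a^{(k)}_{n,n-1}=\Gamma(u^{(k)})=O(\epsilon_k)$. For the QR algorithm, $(a^{(k)}_{n,n-1})^2=V(u^{(k)})=O(\epsilon_k)$. This proves the convergence assertion.

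The deflation assertion follows by induction on $n$. For each $k$, the map sending $A$ to the leading block of $A_k$ is a submersion near every point of $\cC^\infty$. Indeed, it is a local biholomorphism followed by a linear surjection onto the corresponding space of matrices of size $n-1$. So it pulls the exceptional null set in size $n-1$ back to a null set, and we remove these countably many null sets.
\end{proof}

%*****************************************************************

\section{Appendix}\label{SecAppendix}

This section proves the inequality used in Lemma~\ref{LemThree}. Throughout, $P$ is a cubic polynomial with simple roots $\zeta_1,\zeta_2,\zeta_3$, and $S(x)=x-3P(x)/P'(x)$.

\subsection{A normal form}

The point $S(x)$ is Laguerre's centre of gravity of the roots with respect to $x$, and its covariance under M\"obius maps is classical (see \cite[Part~V]{PS}).

\begin{lem}\label{LemNormal}
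There is a M\"obius map $t=M(x)$ which sends the roots of $P$ to the cube roots of unity and such that $p=M(\infty)$ is finite. In this coordinate,
$$S'(x)=-\frac{2t(t-p)^2}{(1-pt^2)^2}.$$
Moreover, if $x\in\C$ satisfies $P'(x)\neq0$ and $S'(x)\neq0$, then $M(x)\neq\infty$.
\end{lem}

\begin{proof}
If a first choice of $M$ fixes $\infty$, we replace it by $1/M$. The map $S$ is characterized by
$$\sum_{j=1}^3\left(\frac{1}{x-\zeta_j}-\frac{1}{x-S(x)}\right)=0.$$
For a M\"obius map, the difference $M'(x)/(M(x)-M(y))-1/(x-y)$ does not depend on $y$. So this relation is preserved by $M$, and
$$M\circ S\circ M^{-1}(t)=t-\frac{t^3-1}{t^2}=\frac1{t^2}.$$
The derivative of $M^{-1}$ is a constant multiple of $(t-p)^{-2}$. The chain rule gives $S'(x)=-2t^{-3}(t-p)^2/(t^{-2}-p)^2$, as stated.

Finally, $\infty$ is a critical point of $t\mapsto t^{-2}$. So at $x=M^{-1}(\infty)$, either $S$ has a pole, which forces $P'(x)=0$, or $S'(x)=0$.
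\end{proof}

\subsection{Three relations between critical points}

The next lemma rewrites the relations of Stieltjes type between the poles and the critical points of a rational function (compare \cite{Sch}). Put
$$f_0(t)=\frac{1+t^3}{1-t^3},\qquad f_1(t)=\frac{t}{1-t^3},\qquad f_2(t)=\frac{t^2}{1-t^3}.$$

\begin{lem}\label{LemRelations}
Let $q$ be a nonzero polynomial of degree at most $2$. Suppose that $q(t)/(t^3-1)$ has four distinct critical points $t_1,\dots,t_4\in\C$, none of which is a cube root of unity. Then $\sum_{i=1}^4f_j(t_i)=0$ for $j=0,1,2$.
\end{lem}

\begin{proof}
The polynomial $w=3t^2q-(t^3-1)q'$ is nonzero and has degree at most $4$, so it is a constant multiple of $\prod_i(t-t_i)$. Its derivative is $w'=6tq-(t^3-1)q''$. At a cube root of unity $\omega$ we thus obtain
$$\sum_{i=1}^4\frac1{\omega-t_i}=\frac{w'(\omega)}{w(\omega)}=\frac2\omega,\qquad\text{that is,}\qquad\sum_{i=1}^4\frac{\omega+t_i}{\omega-t_i}=0.$$
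Now $(\omega+t)/(\omega-t)=f_0(t)+2\omega^2f_1(t)+2\omega f_2(t)$. Letting $\omega$ run over the three cube roots of unity gives an invertible linear system for the three sums.
\end{proof}

\subsection{An inequality for cubic rational maps}

\begin{lem}\label{LemCubic}
Let $N$ be a polynomial of degree at most $3$ such that $PN'-P'N$ is not identically zero. Suppose that $PN'-P'N$ has four distinct zeros $x_1,\dots,x_4$, and that $PP'$ vanishes at none of them. Then $|S'(x_i)|\leqslant2$ for at least one $i$.
\end{lem}

\begin{proof}
Suppose that $|S'(x_i)|>2$ for all $i$. Let $M$ and $p$ be given by Lemma~\ref{LemNormal}, and put $t_i=M(x_i)$. These points are finite and distinct, they are not cube roots of unity, and they satisfy
\begin{equation}\label{EqAdmissible}
|t_i|\,|t_i-p|^2>|1-pt_i^2|^2.
\end{equation}

The nonconstant function $N/P$ has no poles on the sphere other than simple poles among the roots of $P$. In the coordinate $t$, it is therefore of the form $\mathrm{const}+q(t)/(t^3-1)$ with $q\neq0$ of degree at most $2$. The $t_i$ are critical points of this function. By Lemma~\ref{LemRelations}, the function
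$$\Phi=(|p|^2-1)f_0-2\bar pf_1+2pf_2$$
satisfies $\sum_i\Phi(t_i)=0$.

Multiplying the numerator and the denominator of $\Phi$ by $1-\bar t^{\,3}$, we find
\begin{align*}
|1-t^3|^2\re\Phi(t)&=(|p|^2-1)(1-|t|^6)-2(1+|t|^4)\re(\bar pt)+2(1+|t|^2)\re(pt^2)\\
&=(1+|t|^4)\,|t-p|^2-(1+|t|^2)\,|1-pt^2|^2.
\end{align*}
Moreover $1+|t|^4-|t|(1+|t|^2)=(1-|t|)(1-|t|^3)\geqslant0$. Hence
$$|1-t^3|^2\re\Phi(t)\geqslant(1+|t|^2)\Big(|t|\,|t-p|^2-|1-pt^2|^2\Big).$$
By (\ref{EqAdmissible}), $\re\Phi(t_i)>0$ for every $i$. This contradicts $\sum_i\Phi(t_i)=0$.
\end{proof}

%*****************************************************************

\end{document}
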